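\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Y{{\mathcal Y}}
\newcommand\K{{\mathcal K}}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\jx{\langle x\rangle}
\newcommand\jd{\langle \cdot\rangle}
\newcommand\Step[1]{\par\medskip\noindent{\sc Step~#1.}\quad}

\begin{document}

\title[dissipative nonlinear Schr\"odinger equation]{A short proof of the large-time asymptotics for a dissipative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55; secondary 35B40}
\keywords{Nonlinear Schr\"odinger equation; dissipation; asymptotic profile; nonvanishing solutions}

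\begin{abstract}
We study the equation
\begin{equation*}
i\partial_t u+\Delta u=\lambda|u|^\alpha u
\end{equation*}
on $\R^N$, with $\Im\lambda<0$. For $\frac2{N+2}<\alpha<\frac2N$, Cazenave, Han and Naumkin determined the asymptotic profile and the exact decay rates of the solutions issued from a class of large nonvanishing data. We give a short, self-contained proof of their theorem, based on a uniform bound for a logarithmic gradient. The proof applies to a larger class of data and to every power $0<\alpha<\frac2N$.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

This paper deals with the large-time behavior of the solutions of
\begin{equation}\tag{NLS}\label{NLS}
\begin{cases}
i\partial_t u+\Delta u=\lambda|u|^\alpha u,\\
u(0,x)=u_0,
\end{cases}
\end{equation}
on $\R^N$, $N\ge1$, under the assumptions
\begin{equation}\label{hyp}
\Im\lambda<0,\qquad 0<\alpha<\frac2N .
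\end{equation}
Every $u_0\in H^1(\R^N)$ gives rise to a unique solution $u\in C([0,\infty),H^1(\R^N))$, see~\cite{Kato} and~\cite[Proposition~2.1]{CH}.

For these powers the nonlinearity is of long range, and the dissipation affects the rate of decay. In the limiting case $\alpha=\frac2N$, the rate $(t\log t)^{-\frac N2}$ in $L^\infty$ was obtained in~\cite{Shi} for small data and in~\cite{CN2} for a class of large data. For $\alpha$ slightly below $\frac2N$, Kita and Shimomura found the rate $t^{-\frac1\alpha}$ and the asymptotic profile, first for small data in low dimensions~\cite{KS1}, then for large data when $N=1$ and $|\Re\lambda|/|\Im\lambda|$ is not too large~\cite{KS2}. See also~\cite{LZ}. Upper bounds in $L^2$ are known for all data in $H^1\cap L^2(|x|^2dx)$, see~\cite{HLN,KMS}.

In arbitrary dimension, and with no condition on $\Re\lambda$, the profile is known for data $e^{i\frac{b|x|^2}4}v_0$, where $v_0$ is smooth and does not vanish and $b$ is large. This is due to Cazenave and Han~\cite{CH} for $\alpha$ close to $\frac2N$, and to Cazenave, Han and Naumkin~\cite{CHN} for $\alpha>\frac2{N+2}$. Whether this lower bound is needed is left open in~\cite[Remark~1.2~(vi)]{CHN}.

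Our purpose is to give a short proof of the theorem of~\cite{CHN}. It turns out that the proof requires no lower bound on $\alpha$. To state the result, we fix two integers $n$ and $s$ such that
\begin{equation}\label{ns}
n>\max\Bigl\{\frac N2+1,\frac N{2\alpha}\Bigr\},\qquad
s>\frac N2+\max\Bigl\{3,\frac{27(2-N\alpha)|\lambda|}{N\alpha^2|\Im\lambda|}\Bigr\}.
\end{equation}
With $\jx=(1+|x|^2)^{\frac12}$, we set
\begin{equation*}
[v]=\sum_{s\le|\beta|\le s+n}\|\jd^{s+n-|\beta|}D^\beta v\|_{L^2},\qquad
\|v\|_\Y=\|\jd^nv\|_{L^\infty}+[v],
\end{equation*}
and we call $\Y$ the space of $v\in L^2(\R^N)$ with $\|v\|_\Y<\infty$. It embeds in $H^{s+n}(\R^N)$. We also write
\begin{equation*}
\K(v)=\|v\|_\Y+\Bigl(\inf_{x\in\R^N}\jx^n|v(x)|\Bigr)^{-1}.
\end{equation*}

\begin{thm}\label{T1}
Assume~\eqref{hyp} and~\eqref{ns}, and let $v_0\in\Y$ satisfy $\inf\jx^n|v_0(x)|>0$. If $b$ is large enough, then the solution $u$ of~\eqref{NLS} with $u_0=e^{i\frac{b|x|^2}4}v_0$ belongs to $L^\infty((0,\infty)\times\R^N)\cap L^\infty((0,\infty),H^1(\R^N))$ and has the following properties.

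There are $C,\delta>0$ and $f_0,\omega_0\in L^\infty(\R^N)\cap C(\R^N)$, with $f_0$ real valued, $\|f_0\|_{L^\infty}\le\frac12$, $\jd^n\omega_0\in L^\infty(\R^N)$ and
\begin{equation}\label{omega}
|\omega_0|^\alpha=\frac{|v_0|^\alpha}{1+f_0},\quad\text{so that}\quad
\tfrac23|v_0|^\alpha\le|\omega_0|^\alpha\le2|v_0|^\alpha,
\end{equation}
such that for $t\ge1$
\begin{equation}\label{profile}
t^{\frac1\alpha-\frac N2}\|u(t)-z(t)\|_{L^2}+t^{\frac1\alpha}\|u(t)-z(t)\|_{L^\infty}\le Ct^{-\delta}.
\end{equation}
Here
\begin{gather*}
z(t,x)=(1+bt)^{-\frac N2}e^{i\Theta(t,x)}\Psi\Bigl(t,\frac x{1+bt}\Bigr)\omega_0\Bigl(\frac x{1+bt}\Bigr),\\
\Theta(t,x)=\frac{b|x|^2}{4(1+bt)}-\frac{\Re\lambda}{\Im\lambda}\log\Psi\Bigl(t,\frac x{1+bt}\Bigr),\\
\Psi(t,\xi)=\Bigl(\frac{1+f_0(\xi)}{1+f_0(\xi)+\frac{2\alpha|\Im\lambda|}{b(2-N\alpha)}|v_0(\xi)|^\alpha[(1+bt)^{\frac{2-N\alpha}2}-1]}\Bigr)^{\frac1\alpha}.
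\end{gather*}
Furthermore,
\begin{equation}\label{Linf}
\lim_{t\to\infty}t\|u(t)\|_{L^\infty}^\alpha=\frac{2-N\alpha}{2\alpha|\Im\lambda|},
\end{equation}
and for all $t\ge0$
\begin{equation}\label{L2}
C^{-1}\le(1+bt)^{(\frac1\alpha-\frac N2)(1-\frac N{2n})}\|u(t)\|_{L^2}\le C.
\end{equation}
\end{thm}

\begin{rem}\label{R1}
We compare Theorem~\ref{T1} with~\cite[Theorem~1.1]{CHN}.
\begin{enumerate}[{\rm(i)}]
\item Theorem~\ref{T1} contains that result. The assumptions of~\cite{CHN} are that $\frac2{N+2}<\alpha<\frac2N$, that three integers $k,n,m$ satisfy conditions which imply
\begin{equation*}
k>\frac N2+4,\quad n>\frac{20}{\alpha^2},\quad
m>\max\Bigl\{\frac{k+n+1}2,\frac{5n\alpha|\lambda|}{N(2-N\alpha)|\Im\lambda|}\Bigr\},
\end{equation*}
and that $\inf\jx^n|v_0|>0$, $\jd^nD^\beta v_0\in L^\infty$ for $|\beta|\le2m$, and $\jd^{\min\{n,J-|\beta|\}}D^\beta v_0\in L^2$ for $2m<|\beta|\le J:=2m+2+k+n$.

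Take $s=2m+1$. Since $s+n\le J$, we have $v_0\in\Y$. Since $\frac1\alpha>\frac N2$, we have $n>\frac{10N}\alpha>5N^2$, which gives the condition on $n$ in~\eqref{ns}. It also gives $m>\frac N2+3$, hence $s-\frac N2>m>3$. Finally, $\alpha>\frac2{N+2}$ implies $2-N\alpha<\min\{2\alpha,\frac43\}$. Thus $27(2-N\alpha)^2<72\alpha$, and
\begin{equation*}
\frac{27(2-N\alpha)|\lambda|}{N\alpha^2|\Im\lambda|}<\frac{100|\lambda|}{N\alpha(2-N\alpha)|\Im\lambda|}<m.
\end{equation*}
So~\eqref{ns} holds.

\item The conclusions are those of~\cite{CHN}, except that we correct two misprints of the arXiv version. There, the limit~\eqref{Linf} is printed with $t\uparrow\frac1b$, and the constant $\frac23$ that follows from $\|f_0\|_{L^\infty}\le\frac12$ is printed as $\frac32$.

\item The condition $\alpha>\frac2{N+2}$ is not needed. For instance, any nonzero multiple of $\jd^{-n}$ is an admissible $v_0$, for every $0<\alpha<\frac2N$. We also obtain a pointwise bound on the relative error, see~\eqref{relu}.
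\end{enumerate}
\end{rem}

Let us describe the proof. The pseudo-conformal transformation
\begin{equation}\label{pc}
u(t,x)=(1+bt)^{-\frac N2}e^{i\frac{b|x|^2}{4(1+bt)}}v\Bigl(\frac t{1+bt},\frac x{1+bt}\Bigr)
\end{equation}
turns~\eqref{NLS} on $[0,\infty)$ into the problem
\begin{equation}\tag{NLS$_b$}\label{NLSb}
\begin{cases}
i\partial_tv+\Delta v=\lambda(1-bt)^{-\frac{4-N\alpha}2}|v|^\alpha v,\\
v(0,x)=v_0,
\end{cases}
\end{equation}
on $[0,\frac1b)$. Put $g=\Delta v/v$. For fixed $x$, \eqref{NLSb} is an explicitly solvable ODE perturbed by $gv$, so the task is to show that $g$ grows slowly as $t\uparrow\frac1b$. In~\cite{CHN} this is done by propagating a separate growth rate for each order of differentiation, which calls for precise bounds on nearly all the derivatives of $|v|^\alpha$. We differentiate the ODE only once, and argue as follows.
\begin{enumerate}[{\rm(a)}]
\item As long as the time integrals of $\|g\|_{L^\infty}$ and $\|\nabla g\|_{L^\infty}$ are small, $|v|$ is comparable to the modulus of the solution of the ODE. Moreover, because of the dissipation, $\nabla v/v$ \emph{stays bounded}.
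\item This bound makes $|v|$ comparable to a constant on each unit cube, so the singularity of the nonlinearity at $0$ plays no role. It also makes every term of $D^\beta(|v|^\alpha v)$, except the leading one, sublinear in the highest derivatives. As a result, $[v]$ grows at most like a power of $(1-bt)^{-1}$ whose exponent \emph{does not depend on $s$}.
\item Interpolation between $|v|$ and $[v]$ then bounds $g$ and $\nabla g$ by $C(1-bt)^{-\gamma}$ with $\gamma=O(\frac1s)$. The time integral of this bound is $O(\frac1b)$, which closes the argument.
\end{enumerate}
Dividing by $|v|$ costs a factor $(1-bt)^{-\frac{2-N\alpha}{2\alpha}}$, which is integrable only if $\alpha>\frac2{N+2}$. In~(c) this factor is raised to a small power, and this is why the restriction disappears.

Several ingredients come from earlier work. The use of~\eqref{pc} with large $b$ goes back to~\cite{CW}. The nonvanishing condition, the decreasing weights in $[\,\cdot\,]$ and the method of Lemma~\ref{Llin} are due to Cazenave and Naumkin~\cite{CN1,CN2}. The equation for $|v|^{-\alpha}$ and the function $f$ of Section~\ref{sGlobal} are those of~\cite{CN2,CH,CHN}, and the idea of offsetting a fixed constant by taking many derivatives is in~\cite{CHN}. Step~(b) is a local form of Moser's composition estimate~\cite{Moser}, and coupling a growing energy with a pointwise ODE is familiar from modified scattering~\cite{HN}. Bounded logarithmic gradients also appear in~\cite{SW}, as an assumption on analytic final data for real $\lambda$. The only results we use without proof are the Gagliardo--Nirenberg inequalities and the uniqueness of $H^1$ solutions of~\eqref{NLS}.

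Section~\ref{sPrelim} contains a linear estimate, a nonlinear estimate and the local theory. Steps (a)--(c) are carried out in Section~\ref{sApriori}, and yield global existence for~\eqref{NLSb} in Section~\ref{sGlobal}. Theorem~\ref{T1} is deduced in Section~\ref{sAsymp}.

\section{Preliminary estimates}\label{sPrelim}

From now on we assume~\eqref{hyp} and~\eqref{ns}, and all constants may depend on $N,\alpha,\lambda,n,s$. We set $F(\zeta)=|\zeta|^\alpha\zeta$ and
\begin{equation*}
\mu=\frac{2-N\alpha}2,\quad \nu=\frac{\Re\lambda}{\Im\lambda},\quad
\Lambda=\frac{|\lambda|}{|\Im\lambda|},\quad
\theta=\frac3{s-\frac N2},\quad \gamma=\frac{9\Lambda\mu}\alpha\,\theta .
\end{equation*}
Note that $\alpha<2$ and $\Lambda\ge1$. The condition on $s$ in~\eqref{ns} means that
\begin{equation}\label{gamma}
0<\theta<1,\qquad \mu+\gamma<1.
\end{equation}
Allowing the value $+\infty$, both $[\,\cdot\,]$ and $\|\cdot\|_\Y$ are suprema of continuous seminorms on $L^2$. Hence they are lower semicontinuous on $L^2$ and obey Minkowski's inequality for $L^2$-valued integrals. Passing to a.e.\ convergent subsequences, we see that $\K$ is lower semicontinuous as well.

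We write $\nabla^jw$ for the collection of the derivatives of order $j$, and we recall two Gagliardo--Nirenberg inequalities~\cite{Nir}. Let $Q$ be a unit cube, $p\ge1$ an integer, $w\in H^p(Q)\cap L^\infty(Q)$ and $M=\|w\|_{L^\infty(Q)}$. Then
\begin{equation}\label{GN1}
\|\nabla^jw\|_{L^{2p/j}(Q)}\le C_pM^{1-\frac jp}\bigl(M+\|\nabla^pw\|_{L^2(Q)}\bigr)^{\frac jp},\qquad0\le j\le p,
\end{equation}
and, if $p=s$,
\begin{equation}\label{GN2}
\|\nabla^jw\|_{L^\infty(Q)}\le CM^{1-\theta}\bigl(M+\|\nabla^sw\|_{L^2(Q)}\bigr)^\theta,\qquad0\le j\le3.
\end{equation}
(In~\eqref{GN2} we have replaced the usual exponent $j/(s-\frac N2)$ by its largest value $\theta$.) Since $\jx$ varies by a bounded factor on unit cubes, \eqref{GN2} implies
\begin{equation}\label{emb}
\|\jd^n\nabla^jv\|_{L^\infty}\le C\|v\|_\Y,\qquad0\le j\le3.
\end{equation}

\begin{lem}\label{Llin}
There is $c>0$ such that for all $\phi\in\Y$ and $t\ge0$,
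\begin{equation*}
[e^{it\Delta}\phi]\le e^{ct}[\phi],\qquad\|e^{it\Delta}\phi\|_\Y\le e^{ct}\|\phi\|_\Y .
\end{equation*}
\end{lem}

\begin{proof}
Let $w(t)=e^{it\Delta}\phi$, so that $w\in C([0,\infty),H^{s+n})$. Given $R\ge1$, let $\chi=\min\{\jx,R\}$, and define $[\,\cdot\,]_\chi$ like $[\,\cdot\,]$, with $\chi$ in place of $\jx$. Note that $\chi\ge1$ and $|\nabla\chi|\le1$. If $|\beta|=s+n$, then $\|D^\beta w\|_{L^2}$ is constant. If $|\beta|=s+n-r$ with $1\le r\le n$, an integration by parts gives
\begin{equation*}
\frac d{dt}\|\chi^rD^\beta w\|_{L^2}^2=2\Im\int\nabla(\chi^{2r})\cdot\nabla D^\beta w\,D^\beta\overline w
\le4r\|\chi^{r-1}\nabla D^\beta w\|_{L^2}\|\chi^rD^\beta w\|_{L^2}.
\end{equation*}
Therefore $[w(t)]_\chi\le[\phi]+C\int_0^t[w]_\chi$. Next, \eqref{emb} remains valid with the weight $\chi$, uniformly in $R$. Since $\partial_tw=i\Delta w$, it follows that
\begin{equation*}
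\|\chi^nw(t)\|_{L^\infty}\le\|\jd^n\phi\|_{L^\infty}+C\int_0^t\bigl(\|\chi^nw\|_{L^\infty}+[w]_\chi\bigr).
\end{equation*}
We apply Gronwall's lemma to the first inequality and to the sum of the two, and let $R\to\infty$.
\end{proof}

In the next lemma, the essential point is that the coefficient $4$ in~\eqref{tame} depends neither on $s$ nor on $L$.

\begin{lem}\label{Lnl}
Given $L>0$, there is $C_L$ such that if $\K(v)<\infty$ and $|\nabla v|\le L|v|$ on $\R^N$, then
\begin{equation}\label{interp}
\Bigl\|\frac{\nabla^jv}v\Bigr\|_{L^\infty}\le C_L\Bigl(1+\frac{[v]}{\inf\jx^n|v|}\Bigr)^\theta,\qquad0\le j\le3,
\end{equation}
and
\begin{equation}\label{tame}
[F(v)]\le4\|v\|_{L^\infty}^\alpha[v]+C_L\|\jd^nv\|_{L^\infty}^{\alpha+1}.
\end{equation}
\end{lem}

\begin{proof}
We tile $\R^N$ by unit cubes. Given one of them, $Q$, with center $x_Q$, we set $\rho=\sup_Q|v|$ and $w=v/\rho$. Since $|\nabla\log|v||\le L$,
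\begin{equation}\label{cube}
e^{-L\sqrt N}\le|w|\le1,\qquad|\nabla w|\le L\qquad\text{on }Q.
\end{equation}
Moreover,
\begin{equation*}
\|\nabla^sw\|_{L^2(Q)}\le\frac{C[v]}{\langle x_Q\rangle^n\rho}\le\frac{C[v]}{\inf\jx^n|v|},
\end{equation*}
so that~\eqref{interp} follows from~\eqref{GN2} and~\eqref{cube}.

We turn to~\eqref{tame}. Let $|\beta|=p$ with $s\le p\le s+n$, and write
\begin{equation*}
D^\beta F(v)=F'(v)D^\beta v+R_\beta(v),
\end{equation*}
where $F'$ is the real differential of $F$. Since $|F'(v)|\le(1+\alpha)|v|^\alpha$, the terms $F'(v)D^\beta v$ contribute at most $3\|v\|_{L^\infty}^\alpha[v]$ to $[F(v)]$.

By homogeneity, $R_\beta(v)=\rho^{\alpha+1}R_\beta(w)$ on $Q$. As $F$ is smooth on the annulus given by~\eqref{cube}, the chain rule bounds $|R_\beta(w)|$ by a finite sum of terms
\begin{equation*}
C_L\prod_{i=1}^\ell|\nabla^{p_i}w|,\qquad\ell\ge2,\quad p_i\ge1,\quad p_1+\dots+p_\ell=p.
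\end{equation*}
We apply~\eqref{GN1} to the bounded function $\nabla w$, with $p-1$ in place of $p$. This gives
\begin{equation*}
\|\nabla^{p_i}w\|_{L^{2/\eta_i}(Q)}\le C_L\bigl(1+\|\nabla^pw\|_{L^2(Q)}\bigr)^{\eta_i},\qquad\eta_i=\frac{p_i-1}{p-1}.
\end{equation*}
Now $\sum\eta_i=\frac{p-\ell}{p-1}\le\frac{p-2}{p-1}<1$. By the inequalities of H\"older and Young, for every $\varepsilon>0$,
\begin{equation*}
\|R_\beta(w)\|_{L^2(Q)}\le C_L\bigl(1+\|\nabla^pw\|_{L^2(Q)}\bigr)^{\frac{p-2}{p-1}}\le\varepsilon\|\nabla^pw\|_{L^2(Q)}+C_{L,\varepsilon}.
\end{equation*}
Since $\rho\le\|v\|_{L^\infty}$ and $\rho\le C\langle x_Q\rangle^{-n}\|\jd^nv\|_{L^\infty}$, we deduce that
\begin{equation*}
\begin{split}
\|\jd^{s+n-p}R_\beta(v)\|_{L^2(Q)}\le{}&C\varepsilon\|v\|_{L^\infty}^\alpha\|\jd^{s+n-p}\nabla^pv\|_{L^2(Q)}\\
&+C_{L,\varepsilon}\langle x_Q\rangle^{-n\alpha}\|\jd^nv\|_{L^\infty}^{\alpha+1}.
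\end{split}
\end{equation*}
We take the $\ell^2$ norm over the cubes, using $n\alpha>\frac N2$, and then sum over $\beta$. The terms $R_\beta(v)$ thus contribute at most $C\varepsilon\|v\|_{L^\infty}^\alpha[v]+C_{L,\varepsilon}\|\jd^nv\|_{L^\infty}^{\alpha+1}$, with $C$ independent of $\varepsilon$. The choice $C\varepsilon=1$ gives~\eqref{tame}.
\end{proof}

These two lemmas also provide the local theory (compare~\cite{CN1}). Let $a(t)=(1-bt)^{-1-\mu}$. The integral form of~\eqref{NLSb} is
\begin{equation}\label{duh}
v(t)=e^{it\Delta}v_0-i\lambda\int_0^ta(\sigma)e^{i(t-\sigma)\Delta}F(v(\sigma))\,d\sigma .
\end{equation}

\begin{prop}\label{Ploc}
Let $b>0$ and $\K(v_0)<\infty$. There exist $0<\Tma\le\frac1b$ and a solution $v\in C([0,\Tma),L^2)$ of~\eqref{duh} such that $\K(v(t))$ is bounded on $[0,T]$ for every $T<\Tma$. If $\Tma<\frac1b$, then $\K(v(t))$ is unbounded on $[0,\Tma)$.
\end{prop}

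\begin{proof}
Fix $T_1<\frac1b$ and $R>0$. It is enough to solve the equation on $I=[t_0,t_0+d]$ with $v(t_0)=\phi$, whenever $0\le t_0\le T_1$ and $\K(\phi)\le R$, for some $d>0$ depending only on $b,T_1,R$. The usual continuation argument then applies. Constants in this proof depend on $b,T_1,R$, and we take $d\le\min\{1,\frac12(\frac1b-T_1)\}$, so that $a\le C$ on $I$.

Following Kato~\cite{Kato}, we use the distance of $C(I,L^2)$ on the set
\begin{equation*}
E=\{v\in C(I,L^2);\ \K(v(t))\le2R\text{ for all }t\in I\},
\end{equation*}
which is nonempty and closed. Given $v\in E$, let $w=\Gamma v$ solve $i\partial_tw+\Delta w=\lambda aF(v)$ with $w(t_0)=\phi$. By~\eqref{emb} we have $|\nabla v|\le C|v|$, so $\|F(v)\|_\Y\le C$ by~\eqref{tame}. Lemma~\ref{Llin} yields $\|w(t)\|_\Y\le\|\phi\|_\Y+Cd$. The equation for $w$ and~\eqref{emb} then give $\jx^n|w(t)-\phi|\le Cd$. Hence $\Gamma$ maps $E$ into itself if $d$ is small. As $F$ is Lipschitz on bounded sets and the elements of $E$ are bounded by $2R$, the map $\Gamma$ is a contraction if $d$ is small.
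\end{proof}

The solution $v$ is continuous in $L^2$ and locally bounded in $H^{s+n}$, hence continuous in $H^s$. Since $s>\frac N2+3$, the functions $\nabla^jv$, $j\le3$, are continuous in $(t,x)$. By the equation, so are $\partial_tv$ and $\nabla\partial_tv$. This justifies the pointwise calculations below.

\section{A priori estimates for~\eqref{NLSb}}\label{sApriori}

In this section and the next, we fix $K\ge1$, we assume $b\ge1$ and $\K(v_0)\le K$, and $v$ is the solution given by Proposition~\ref{Ploc}. Constants may depend on $K$, but not on $b$, $T$ or $v_0$. We set
\begin{equation*}
g=\frac{\Delta v}v,\qquad G(t)=\|g(t)\|_{L^\infty}+\|\nabla g(t)\|_{L^\infty}.
\end{equation*}
The function $G$ is measurable, and it is locally bounded on $[0,\Tma)$ by~\eqref{emb}. We also set
\begin{equation}\label{defA}
A(t)=\alpha|\Im\lambda|\int_0^ta(\sigma)\,d\sigma=\frac{\alpha|\Im\lambda|}{b\mu}\bigl[(1-bt)^{-\mu}-1\bigr].
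\end{equation}

Since $v$ does not vanish, it has a continuous argument on $[0,\Tma)\times\R^N$. We use the real unknowns
\begin{equation}\label{polar}
y=|v|^{-\alpha},\quad\varphi=\arg v+\nu\log|v|,\qquad\text{so that}\quad v=y^{-\frac{1-i\nu}\alpha}e^{i\varphi}.
\end{equation}
Equation~\eqref{NLSb} reads $\partial_tv/v=ig-i\lambda a|v|^\alpha$. Its real and imaginary parts give
\begin{equation}\label{ode}
\partial_ty=A'+\alpha y\,\Im g,\qquad\partial_t\varphi=\Re g-\nu\,\Im g .
\end{equation}

\begin{prop}\label{Papr}
There are constants $L$ and $C_0$ with the following property. If $0\le T<\Tma$ and
\begin{equation}\label{boot}
\int_0^TG(t)\,dt\le\frac13,
\end{equation}
then for $0\le t\le T$,
\begin{gather}
\tfrac12\bigl(|v_0|^{-\alpha}+A(t)\bigr)\le|v(t)|^{-\alpha}\le2\bigl(|v_0|^{-\alpha}+A(t)\bigr),\label{mod}\\
|\nabla v(t)|\le L|v(t)|,\label{grad}\\
[v(t)]\le C_0(1-bt)^{-\frac{8\Lambda\mu}\alpha},\label{high}\\
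G(t)\le C_0(1-bt)^{-\gamma}.\label{Gest}
\end{gather}
\end{prop}

\begin{proof}
We prove the four estimates in turn.

\Step1 Proof of~\eqref{mod}.\quad
The first equation in~\eqref{ode} is linear in $y$, so
\begin{equation*}
y(t)=|v_0|^{-\alpha}e^{\alpha\int_0^t\Im g}+\int_0^tA'(\sigma)e^{\alpha\int_\sigma^t\Im g}\,d\sigma .
\end{equation*}
By~\eqref{boot} and $\frac\alpha3<\log2$, the exponentials lie in $[\frac12,2]$. Since $A'>0$, \eqref{mod} follows.

\Step2 Proof of~\eqref{grad}.\quad
We divide the first equation in~\eqref{ode} by $y$, and take the gradient of both equations:
\begin{equation*}
\partial_t\nabla\log y+\frac{A'}y\nabla\log y=\alpha\,\Im\nabla g,\qquad
\partial_t\nabla\varphi=\Re\nabla g-\nu\,\Im\nabla g .
\end{equation*}
The coefficient $A'/y$ is positive. Hence, by~\eqref{boot}, $|\nabla\log y|$ and $|\nabla\varphi|$ exceed their initial values by at most $\frac\alpha3$ and $\frac{1+|\nu|}3$, respectively. These initial values are bounded, because $|\nabla v_0|\le CK^2|v_0|$ by~\eqref{emb}. In view of~\eqref{polar}, this proves~\eqref{grad}.

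\Step3 Proof of~\eqref{high}.\quad
Let $h(t)=K^{-\alpha}+A(t)$, so that $h'=\alpha|\Im\lambda|a$ and $h\le C(1-bt)^{-\mu}$. Since $K^{-1}\le\jx^n|v_0|\le K$, it follows from~\eqref{mod} that
\begin{equation}\label{hb}
\|v\|_{L^\infty}^\alpha\le\frac2h,\qquad C^{-1}h^{-\frac1\alpha}\le\jx^n|v|\le C.
\end{equation}
By~\eqref{grad} we may apply~\eqref{tame}, and we obtain
\begin{equation*}
|\lambda|\,a\,[F(v)]\le\kappa\frac{h'}h[v]+Ch',\qquad\kappa=\frac{8\Lambda}\alpha>1.
\end{equation*}
Therefore, \eqref{duh} and Lemma~\ref{Llin} yield
\begin{equation*}
e^{-ct}[v(t)]\le Z(t):=K+\int_0^t\Bigl(\kappa\frac{h'}he^{-c\sigma}[v]+Ch'\Bigr)d\sigma .
\end{equation*}
Thus $(h^{-\kappa}Z)'\le Ch^{-\kappa}h'$ almost everywhere. As $\kappa>1$ and $h(0)=K^{-\alpha}$, we conclude that $Z\le Ch^\kappa$. Since $t\le\frac1b\le1$, this proves~\eqref{high}.

\Step4 Proof of~\eqref{Gest}.\quad
By~\eqref{high}, \eqref{hb} and $\Lambda\ge1$,
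\begin{equation*}
1+\frac{[v]}{\inf\jx^n|v|}\le C(1-bt)^{-\frac{8\Lambda\mu}\alpha-\frac\mu\alpha}\le C(1-bt)^{-\frac{9\Lambda\mu}\alpha}.
\end{equation*}
So~\eqref{interp} gives $|\nabla^jv|\le C(1-bt)^{-\gamma}|v|$ for $j\le3$. It remains to write $\nabla g=\frac{\nabla\Delta v}v-g\frac{\nabla v}v$ and to use~\eqref{grad}.
\end{proof}

\section{Global existence for~\eqref{NLSb}}\label{sGlobal}

Integrating the first equation in~\eqref{ode}, we see that
\begin{equation}\label{deff}
y=(1+f)|v_0|^{-\alpha}+A,\qquad\text{where}\quad f(t,x)=\alpha|v_0(x)|^\alpha\int_0^t(y\,\Im g)(\sigma,x)\,d\sigma .
\end{equation}

\begin{prop}\label{Pglob}
There is $b_0\ge1$ such that if $b\ge b_0$ and $\K(v_0)\le K$, then $\Tma=\frac1b$ and the estimates \eqref{mod}--\eqref{Gest} hold on $[0,\frac1b)$. Moreover, $|f|\le\frac12$, and $f(t)$ converges uniformly on $\R^N$ as $t\uparrow\frac1b$.
\end{prop}

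\begin{proof}
The function $T\mapsto\int_0^TG$ is continuous on $[0,\Tma)$ and vanishes at $0$. Whenever it is at most $\frac13$, \eqref{Gest} shows that it is at most $\frac{C_0}{b(1-\gamma)}$, which is less than $\frac14$ for large $b$. Hence~\eqref{boot} holds for all $T<\Tma$, and so do \eqref{mod}--\eqref{Gest}. If we had $\Tma<\frac1b$, then $\K(v(t))$ would be bounded on $[0,\Tma)$ by~\eqref{high} and~\eqref{hb}, contrary to Proposition~\ref{Ploc}.

Next, \eqref{mod} gives $|v_0|^\alpha y\le2(1+K^\alpha A)\le C(1-bt)^{-\mu}$. By~\eqref{Gest} and~\eqref{gamma},
\begin{equation*}
\int_0^{\frac1b}\|\partial_tf\|_{L^\infty}\,dt\le C\int_0^{\frac1b}(1-bt)^{-\mu-\gamma}dt=\frac C{b(1-\mu-\gamma)}.
\end{equation*}
This is at most $\frac12$ for large $b$, and the assertions on $f$ follow.
\end{proof}

\section{Asymptotics for~\eqref{NLSb} and proof of Theorem~\ref{T1}}\label{sAsymp}

We now fix $v_0$ as in Theorem~\ref{T1}, $K\ge1$ with $\K(v_0)\le K$, and $b\ge b_0$. Constants may depend on $b$ from here on, and $X\approx Y$ means $C^{-1}Y\le X\le CY$. Let $f_0$ be the limit of $f(t)$ as $t\uparrow\frac1b$. It is real valued and continuous, and $\|f_0\|_{L^\infty}\le\frac12$. We define
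\begin{equation*}
\psi(t,x)=\Bigl(\frac{1+f_0(x)}{1+f_0(x)+A(t)|v_0(x)|^\alpha}\Bigr)^{\frac1\alpha}.
\end{equation*}

\begin{prop}\label{Pas}
There is a continuous function $\omega_0$ satisfying~\eqref{omega} such that, for $0\le t<\frac1b$,
\begin{gather}
|v-\omega_0\psi^{1-i\nu}|\le C(1-bt)^{1-\gamma}|v|,\label{rel}\\
A(t)\le\|v(t)\|_{L^\infty}^{-\alpha}\le A(t)+C,\label{vinf}\\
\|v(t)\|_{L^2}\approx(1-bt)^{\frac\mu\alpha(1-\frac N{2n})}.\label{v2}
\end{gather}
\end{prop}

\begin{proof}
Write $\tau=1-bt$ and $\widetilde y=(1+f_0)|v_0|^{-\alpha}+A$. By~\eqref{deff}, \eqref{defA} and $|f|,|f_0|\le\frac12$,
\begin{equation}\label{size}
y\approx\widetilde y\approx\jx^{n\alpha}+\tau^{-\mu}.
\end{equation}
Using~\eqref{deff}, \eqref{Gest} and $\mu+\gamma<1$, we deduce that
\begin{equation*}
|y-\widetilde y|\le C\int_t^{\frac1b}\bigl(\jx^{n\alpha}+(1-b\sigma)^{-\mu}\bigr)(1-b\sigma)^{-\gamma}d\sigma\le C\tau^{1-\gamma}y .
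\end{equation*}
Likewise, by~\eqref{ode} and~\eqref{Gest}, $\varphi(t)$ converges uniformly to a continuous function $\varphi_*$, and $|\varphi-\varphi_*|\le C\tau^{1-\gamma}$. Let
\begin{equation*}
\widetilde v=\widetilde y^{\,-\frac{1-i\nu}\alpha}e^{i\varphi_*},\qquad\omega_0=\widetilde v(0,\cdot).
\end{equation*}
Then~\eqref{omega} holds, and $\widetilde v=\omega_0\psi^{1-i\nu}$. By~\eqref{polar},
\begin{equation*}
\frac{\widetilde v}v=\Bigl(\frac{\widetilde y}y\Bigr)^{-\frac{1-i\nu}\alpha}e^{i(\varphi_*-\varphi)}.
\end{equation*}
Since $\widetilde y/y$ stays in a compact subset of $(0,\infty)$, this ratio is $1+O(\tau^{1-\gamma})$, which proves~\eqref{rel}.

Next, $\|v(t)\|_{L^\infty}^{-\alpha}=\inf_xy(t,x)$. By~\eqref{deff}, $y\ge A$ everywhere and $y(t,0)\le A(t)+\frac32K^\alpha$, whence~\eqref{vinf}.

Finally, \eqref{size} shows that $|v|\approx(|x|+r)^{-n}$ with $r=\tau^{-\frac\mu{n\alpha}}\ge1$. By scaling, $\|v(t)\|_{L^2}\approx r^{\frac N2-n}$, which is~\eqref{v2}.
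\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Define $u$ by~\eqref{pc}. Given $t\ge0$, let $t'=\frac t{1+bt}$, so that $1-bt'=(1+bt)^{-1}$. We have
\begin{gather*}
\|u(t)\|_{L^2}=\|v(t')\|_{L^2},\qquad\|u(t)\|_{L^\infty}=(1+bt)^{-\frac N2}\|v(t')\|_{L^\infty},\\
\|\nabla u(t)\|_{L^2}\le\tfrac b2\|xv(t')\|_{L^2}+\|\nabla v(t')\|_{L^2}.
\end{gather*}
By~\eqref{grad} and~\eqref{hb}, $|v|+|\nabla v|\le C\jx^{-n}$. As $n>\frac N2+1$, it follows that $u$ is bounded in $L^\infty\cap H^1$. By dominated convergence, $xv$ and $\nabla v$ are continuous in time with values in $L^2$, so $u\in C([0,\infty),H^1)$. By uniqueness, $u$ is the solution of~\eqref{NLS} with $u_0=e^{i\frac{b|x|^2}4}v_0$. The bound $\jd^n\omega_0\in L^\infty$ follows from~\eqref{omega}.

Since $\frac\mu\alpha=\frac1\alpha-\frac N2$, estimate~\eqref{v2} is~\eqref{L2}. Since $\frac{N\alpha}2=1-\mu$, \eqref{vinf} and~\eqref{defA} give
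\begin{equation*}
\|u(t)\|_{L^\infty}^{-\alpha}=(1+bt)^{1-\mu}\bigl(A(t')+O(1)\bigr)=\frac{\alpha|\Im\lambda|}\mu\,t+O(t^{1-\mu})
\end{equation*}
as $t\to\infty$, which proves~\eqref{Linf}.

Lastly, $\psi(t',\cdot)=\Psi(t,\cdot)$, so the transformation~\eqref{pc} maps $\omega_0\psi^{1-i\nu}$ to $z$. Thus~\eqref{rel} becomes
\begin{equation}\label{relu}
|u(t,x)-z(t,x)|\le C(1+bt)^{\gamma-1}|u(t,x)|.
\end{equation}
By~\eqref{Linf}, \eqref{L2} and $\frac N{2n\alpha}<1$, we have for $t\ge1$
\begin{equation*}
t^{\frac1\alpha-\frac N2}\|u(t)\|_{L^2}+t^{\frac1\alpha}\|u(t)\|_{L^\infty}\le Ct^{\frac{\mu N}{2n\alpha}}\le Ct^\mu .
\end{equation*}
Together with~\eqref{relu}, this gives~\eqref{profile} with $\delta=1-\mu-\gamma$, which is positive by~\eqref{gamma}.
\end{proof}

\end{document}
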